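\documentclass[11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,bm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\bQ{\mathbb Q}
\def\bC{\mathbb C}
\def\bZ{\mathbb Z}
\def\bL{\mathbb L}
\def\bP{\mathbb P}
\def\cA{\mathcal A}
\def\cL{\mathcal L}
\def\cS{\mathcal S}
\def\divi{\mathrm{div}}
\def\PV{\mathrm{PV}}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[A product formula for motivic principal value integrals]
{A product formula for motivic principal value integrals of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Budur, Shi and Zuo proved the Denef-Jacobs-Veys vanishing conjecture for motivic
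principal value integrals in the case of hyperplane arrangements. We deduce their
theorem from a product formula that has a short elementary proof.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

\section{Introduction}

\subsection{}
Let $\omega$ be a non-zero rational section of the $q$-th power of the canonical
bundle of a smooth connected complex projective variety $X$ of dimension $n\ge1$.
One regards $\omega^{1/q}$ as a multivalued rational $n$-form, with divisor
$\divi(\omega^{1/q})=\frac1q\divi(\omega)=\sum_{i\in S}(a_i-1)E_i$. Suppose that the
support $D=\cup_{i\in S}E_i$ of this divisor has simple normal crossings, and that
there are \emph{no logarithmic poles}, meaning that no $a_i$ is zero. Following Veys
\cite{Vey07}, the \emph{motivic principal value integral} of $\omega^{1/q}$ is
\begin{equation}\label{eqPV}
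\PV\int_X\omega^{1/q}:=\bL^{-n}\sum_{I\subset S}[E_I^\circ]
\prod_{i\in I}\frac{\bL-1}{\bL^{a_i}-1}.
\end{equation}
In this formula $E_I^\circ$ is the set of points that lie on $E_i$ exactly when
$i\in I$, brackets denote classes in the Grothendieck ring of varieties, and
$\bL=[\bC]$. The ring in which the sum is taken is recalled in \ref{subInt}.

The branches of $\omega^{1/q}$ span a rank one local system $\cL(\omega^{1/q})$ on
$X\setminus D$. Denef and Jacobs \cite{DJ98} predicted that its cohomology controls
the vanishing of $p$-adic principal value integrals. The motivic version is due to
Veys \cite{Vey06}, who proved it for rational surfaces with $D$ connected.

\begin{conj}\label{conjDJV}
If $H^*(X\setminus D,\cL(\omega^{1/q}))=0$, then $\PV\int_X\omega^{1/q}=0$, at least
when no $a_i$ is an integer.
\end{conj}

Budur, Shi and Zuo \cite{BSZ24} settled the case of hyperplane arrangements. Let $A$
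be a non-empty finite set of linear hyperplanes in $V=\bC^{n+1}$, and let
$\cA\subset\bP^n$ be the union of their projectivizations. Let $\mu:X\to\bP^n$ be the
canonical log resolution of $\cA$. The divisor $\mu^{-1}(\cA)$ has one component $E_W$
for each non-zero edge $W$ of $A$. The terminology for arrangements is recalled in
\ref{subArr}.

\begin{theorem}[Budur-Shi-Zuo]\label{thmMain}
Let $\omega^{1/q}$ be a multivalued rational $n$-form on $X$ with no logarithmic poles
and with $D\subset\mu^{-1}(\cA)$. Integer values of the $a_i$ are allowed.
\begin{enumerate}[(a)]
\item If $A$ is decomposable or not essential, then $\PV\int_X\omega^{1/q}=0$.
\item If $D$ contains $E_W$ for every non-zero dense edge $W$, and
$H^*(X\setminus D,\cL(\omega^{1/q}))=0$, then $\PV\int_X\omega^{1/q}=0$.
\end{enumerate}
\end{theorem}

Part (b) is \cite[Theorem 1.2]{BSZ24}; the inclusion $D\subset\mu^{-1}(\cA)$ is
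understood in that statement and is written out shortly after it. Part (a) is the
stronger result of \cite[4.3]{BSZ24}, and is where the difficulty lies.

The purpose of this note is to give a simpler proof. The proof in \cite{BSZ24}, the
only one we know of, replaces the exponents by variables and studies the resulting
rational function. An induction on residues, started from a formula for generic
arrangements and from the theorem of Veys on surfaces, shows that this function has no
poles. Power series expansions then show that it is a polynomial in $\bL$, and a
specialization to extreme exponents shows that the polynomial is zero. Non-essential
arrangements need a separate computation.

We keep the exponents fixed and prove an identity instead. The sum in \eqref{eqPV}
makes sense for weights $a_H$ on the hyperplanes $H\in A$ that need not come from a
form. Call it $F(A)$, and put $b(A)=\dim V+\sum_H(a_H-1)$. In both cases of (a), $A$
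is a product $A'\times A''$ of arrangements in non-zero spaces, with $A''$ possibly
empty. Proposition \ref{propProd} says that
\begin{equation}\label{eqProd}
(\bL-1)\,F(A)=(\bL^{b(A)}-1)\,Z(A'_0)\,Z(A''_0),
\end{equation}
where $Z(A'_0)$ depends only on $A'$, and $Z(A''_0)$ only on $A''$. The weights of a
form satisfy $b(A)=0$, so the right-hand side vanishes. The identity is proved by one
induction on the dimension, using only finite sums and basic properties of blowups.
To pass from (a) to (b) we use Euler characteristics and a classical criterion of
Crapo, as is done in \cite{BSZ24}.

The idea comes from zeta functions. Up to a power of $\bL$, the element $Z(A_0)$ is a
value of the multivariable version of the Denef-Loeser motivic zeta function
\cite{DL98} of $A$ at the origin. Lemma \ref{lemRec} below is a weighted form of a
known recursion for zeta functions of arrangements and matroids, see
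Jensen-Kutler-Usatine \cite[Theorem 1.12]{JKU21} and Maglione-Voll
\cite[\S2]{MV21}. It is also known that such zeta functions are multiplicative under
products: for integrals over arcs this is Fubini's theorem, and van der Veer
\cite{vdV19} proved it for topological zeta functions of matroids. What we add is the
observation that Theorem \ref{thmMain} follows from this multiplicativity, and a
direct proof of the latter in the form \eqref{eqProd}, which is valid at $b(A)=0$.
This proof needs no arc spaces, no change of resolution, and no continuation in the
exponents. None of the results mentioned in this paragraph is used below.

\subsection{}
A second form of the theorem allows logarithmic poles on the canonical log resolution.
Let $\bm a=(a_H)_{H\in A}$ be rational numbers with $\sum_H(a_H-1)=-n-1$. They define
a rank one local system $\cL(\bm a)$ on $U=\bP^n\setminus\cA$, with monodromy
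$e^{2\pi\sqrt{-1}a_H}$ around $\bP(H)$. A log resolution $h:\widetilde X\to\bP^n$ of
$\cA$ is \emph{good} for $\bm a$ if no coefficient of
\begin{equation}\label{eqGood}
\textstyle K_{\widetilde X/\bP^n}+h^*\sum_H(a_H-1)\bP(H)
\end{equation}
equals $-1$. The right-hand side of \eqref{eqPV}, computed for the divisor
\eqref{eqGood}, is the same for all good log resolutions by \cite[2.6]{Vey07}. It is
denoted by $\PV(\bP^n,\bm a)$.

\begin{theorem}[{\cite[Theorem 1.8]{BSZ24}}]\label{thmGood}
Suppose that $\cA$ has a log resolution that is good for $\bm a$. If
$H^*(U,\cL(\bm a))=0$, then $\PV(\bP^n,\bm a)=0$.
\end{theorem}

We obtain this from Theorem \ref{thmMain}(a) by polynomial interpolation.

Section \ref{secPre} fixes the notation and describes the fibers of $\mu$. Section
\ref{secProd} contains the product formula and the proofs of the two theorems.

\section{Preliminaries}\label{secPre}

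\subsection{Constructible functions}\label{subInt}
Fix $q\ge1$. Let $R$ be the ring obtained from $K_0(Var_\bC)[\bL^{\pm1/q}]$ by
inverting $\bL^c-1$ for all non-zero $c\in\frac1q\bZ$. In particular, $\bL-1$ is a
unit. The integral \eqref{eqPV} is by definition an element of a subring of $R$, see
\cite[1.5]{Vey07}, so its vanishing can be checked in $R$.

Let $f$ be an $R$-valued function on a variety $M$, with finitely many values and
constructible level sets. We use the notation
$$\int_Mf:=\sum_{r\in R}[f^{-1}(r)]\cdot r.$$
This finite sum is additive in $M$, and
$\int_{M'\times M''}f'(x')f''(x'')=\int_{M'}f'\cdot\int_{M''}f''$. If $V$ is a vector
space, then $V\setminus\{0\}\to\bP(V)$ is a Zariski locally trivial $\bC^*$-bundle. So
pulling a function back from $\bP(V)$ to $V\setminus\{0\}$ multiplies its integral by
$\bL-1$.

\subsection{Hyperplane arrangements}\label{subArr}
From now on an \emph{arrangement} is a finite, possibly empty, set $A$ of linear
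hyperplanes in a finite-dimensional complex vector space $V$. We call it
\emph{trivial} if $V=0$. Its \emph{edges} are the intersections of one or more of its
members, and $\cS(A)$ is the set of non-zero edges. It is \emph{essential} if $0$ is
an edge. The \emph{product} of arrangements $A'$ in $V'$ and $A''$ in $V''$ is
$$A'\times A'':=\{H'\times V''\mid H'\in A'\}\cup\{V'\times H''\mid H''\in A''\}.$$
An arrangement is \emph{decomposable} if it is isomorphic to a product of two
non-empty arrangements.

An edge $W$ gives an essential arrangement $A/W:=\{H/W\mid W\subset H\in A\}$ in
$V/W$. One calls $W$ \emph{dense} if $A/W$ is not decomposable. The non-zero edges of
$A/W$ are the spaces $Y/W$, where $Y\supsetneq W$ is an edge of $A$, and
\begin{equation}\label{eqQuot}
(A/W)/(Y/W)=A/Y.
\end{equation}
For $v\in V$, let $W_v$ be the smallest edge containing $v$, and let $A_v:=A/W_v$. If
$v$ lies on no hyperplane of $A$, we put $W_v=V$ and let $A_v$ be trivial. Note that
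$A_0=A$ if $A$ is essential.

Suppose $V\ne0$. Then $\bP(V)$ is the disjoint union of the complement $U_A$ of the
hyperplanes and of the strata
$$\bP(W)^\circ:=\{[v]\in\bP(V)\mid W_v=W\},\qquad W\in\cS(A).$$
The \emph{canonical log resolution} $\mu:X_A\to\bP(V)$ blows up, for $k=1,2,\ldots$ in
turn, the strict transforms of the $\bP(W)$ with $W\in\cS(A)$ and $\dim W=k$, see
\cite{ESV92,DP95}. It is an isomorphism over $U_A$. We write $E_W\subset X_A$ for the
strict transform of the divisor produced by $W$. The following description of $\mu$ is
standard, cf.\ \cite{DP95}.

\begin{lemma}\label{lemFib}
For $W\in\cS(A)$ there is an isomorphism
$\mu^{-1}(\bP(W)^\circ)\cong\bP(W)^\circ\times X_{A/W}$. This set lies in $E_W$, meets
$E_Y$ in $\bP(W)^\circ\times E_{Y/W}$ if $Y\supsetneq W$, and meets no other $E_Y$.
\end{lemma}

\begin{proof}
Let $N\subset\bP(V)$ be the complement of the hyperplanes of $A$ that do not contain
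$W$. Then $N\cap\bP(W)=\bP(W)^\circ$, and for an edge $Y$ the space $\bP(Y)$ meets $N$
only if $Y\supset W$. So over $N$, the map $\mu$ begins with the blowup $N'\to N$
along $\bP(W)^\circ$.

Linear projection makes the blowup of $\bP(V)$ along $\bP(W)$ a projective bundle over
$\bP(V/W)$. It therefore gives a smooth morphism $\pi:N'\to\bP(V/W)$. The exceptional
divisor in $N'$ is $\bP(W)^\circ\times\bP(V/W)$, with $\pi$ the second projection, and
the strict transform of $\bP(Y)$ is $\pi^{-1}(\bP(Y/W))$ for $Y\supsetneq W$. Since
blowups and strict transforms commute with flat base change, the remaining blowups are
the pullbacks under $\pi$ of those that define $X_{A/W}$. Thus
$\mu^{-1}(N)=N'\times_{\bP(V/W)}X_{A/W}$, and on this open set $E_Y$ is the inverse
image of $E_{Y/W}$. The inverse image of the exceptional divisor of $N'$ is
$\bP(W)^\circ\times X_{A/W}$. Being irreducible, it equals $E_W\cap\mu^{-1}(N)$.
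\end{proof}

\subsection{Euler characteristics}\label{subEuler}
This subsection is not needed for Theorem \ref{thmMain}(a). The topological Euler
characteristic $\chi$ is additive and multiplicative on complex algebraic varieties.
For a rank one local system $\cL$ on a variety $M$ one has
$\sum_i(-1)^i\dim H^i(M,\cL)=\chi(M)$, see \cite[Proposition 2.5.4]{Di04}. We also use
Crapo's theorem on the beta invariant of a matroid \cite{Cra67}, in the form given to
it in \cite{STV95}.

\begin{theorem}[Crapo]\label{thmCrapo}
A non-empty arrangement $A$ is decomposable if and only if $\chi(U_A)=0$.
\end{theorem}

The next fact was observed in the proof of \cite[Theorem 1.2]{BSZ24}.

\begin{lemma}\label{lemEuler}
Let $D\subset X_A$ be a union of divisors $E_W$ that includes all those with $W$
dense. Then $\chi(X_A\setminus D)=\chi(U_A)$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$. It suffices to see that the part of $X_A\setminus D$
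over each stratum $\bP(W)^\circ$ has Euler characteristic zero. By Lemma \ref{lemFib},
this part is empty if $E_W\subset D$. Otherwise $W$ is not dense, and the part is
$\bP(W)^\circ\times(X_{A/W}\setminus D')$, where $D'$ satisfies the hypothesis for
$A/W$ by \eqref{eqQuot}. Then $\chi(X_{A/W}\setminus D')=\chi(U_{A/W})=0$ by induction
and Theorem \ref{thmCrapo}.
\end{proof}

\section{Products of hyperplane arrangements}\label{secProd}

In this section every hyperplane $H\in A$ carries a weight $a_H\in\frac1q\bZ$. The
weights pass to quotients $A/W$ and to products. Put
$$b(A):=\dim V+\sum_{H\in A}(a_H-1),\qquad
b_W:=b(A/W)=\codim W+\sum_{H\supset W}(a_H-1).$$

\subsection{The product formula}
Call $A$ \emph{admissible} if $V\neq0$ and $b_W\ne0$ for all $W\in\cS(A)$. In this
case define
$$F(A):=\int_{x\in X_A}\ \prod_{W:\,x\in E_W}\frac{\bL-1}{\bL^{b_W}-1},
\qquad\text{and, if $b(A)\ne0$,}\qquad
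Z(A):=\frac{\bL-1}{\bL^{b(A)}-1}\,F(A).$$
For the trivial arrangement put $Z=1$. If $A$ is admissible, then $Z(A_v)$ is defined
for every $v\ne0$, by \eqref{eqQuot}.

\begin{lemma}\label{lemRec}
Let $A$ be a weighted arrangement in $V$.
\begin{enumerate}[(a)]
\item If $A$ is admissible, then $\int_{v\in V\setminus\{0\}}Z(A_v)=(\bL-1)F(A)$.
\item If $Z(A_v)$ is defined for all $v\in V$, then
$\int_{v\in V}Z(A_v)=\bL^{b(A)}Z(A_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Split $X_A$ according to the strata of $\bP(V)$. Lemma \ref{lemFib} and
\eqref{eqQuot} give
$$F(A)=[U_A]+\sum_{W\in\cS(A)}[\bP(W)^\circ]\,\frac{\bL-1}{\bL^{b_W}-1}\,F(A/W)
=\int_{[v]\in\bP(V)}Z(A_v).$$
Now pull back to $V\setminus\{0\}$.

(b) Passing from $V$ to $V/W_0$, and from $A$ to $A_0$, divides both sides by
$\bL^{\dim W_0}$. So we may assume $A=A_0$. If $A$ is trivial, both sides are $1$.
Otherwise $V\setminus\{0\}$ contributes $(\bL^{b(A)}-1)Z(A)$ by (a), and the origin
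contributes $Z(A)$.
\end{proof}

\begin{prop}\label{propProd}
Let $A'$ and $A''$ be weighted arrangements in non-zero spaces $V'$ and $V''$, and
suppose that $A=A'\times A''$ is admissible. Then $Z(A'_0)$ and $Z(A''_0)$ are
defined, and
$$(\bL-1)\,F(A)=(\bL^{b(A)}-1)\,Z(A'_0)\,Z(A''_0).$$
\end{prop}

\begin{proof}
We have $b(A)=b(A')+b(A'')$, and $A_v=A'_{v'}\times A''_{v''}$ for $v=(v',v'')$ in
$V=V'\times V''$. Choosing $v''\ne0$ on no hyperplane of $A''$ gives $A'_{v'}=A_v$
with $v\ne0$. Hence $Z(A'_{v'})$ is defined for all $v'\in V'$, including $v'=0$. The
same holds for $A''$.

We prove the formula by induction on $\dim V$. First, for every $v\ne0$,
\begin{equation}\label{eqLocal}
Z(A_v)=Z(A'_{v'})\,Z(A''_{v''}).
\end{equation}
This is clear if $A'_{v'}$ or $A''_{v''}$ is trivial. Otherwise both are essential,
and their product $A_v$ is an admissible arrangement in $V/W_v$. This space has
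smaller dimension than $V$, since $0\ne v\in W_v$. The induction hypothesis for $A_v$,
divided by the unit $\bL^{b(A_v)}-1$, is then \eqref{eqLocal}.

Now integrate \eqref{eqLocal} over $V\setminus\{0\}$. Using Lemma \ref{lemRec}(a) for
$A$, and then Lemma \ref{lemRec}(b) for $A'$ and $A''$, we get
\begin{align*}
(\bL-1)F(A)&=\int_{v'\in V'}Z(A'_{v'})\cdot\int_{v''\in V''}Z(A''_{v''})
\;-\;Z(A'_0)Z(A''_0)\\
&=\bigl(\bL^{b(A')}\bL^{b(A'')}-1\bigr)\,Z(A'_0)Z(A''_0).\qedhere
\end{align*}
\end{proof}

\begin{example}
For the two coordinate axes in $\bC^2$, with non-zero weights $a'$ and $a''$, one has
$X_A=\bP^1$, and the proposition reads
$$(\bL-1)\left(\bL-1+\frac{\bL-1}{\bL^{a'}-1}+\frac{\bL-1}{\bL^{a''}-1}\right)
=(\bL^{a'+a''}-1)\cdot\frac{\bL-1}{\bL^{a'}-1}\cdot\frac{\bL-1}{\bL^{a''}-1}.$$
\end{example}

\subsection{Vanishing}
We return to the setting of the introduction, where $A$ is non-empty, $V=\bC^{n+1}$
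and $X=X_A$.

\begin{proof}[Proof of Theorem \ref{thmMain}]
(a) Viewed on $\bP^n$, the form $\omega^{1/q}$ has a divisor
$\sum_{H\in A}(a_H-1)\bP(H)$. This defines weights on $A$. The divisor has degree
$-n-1$, so $b(A)=0$. At its generic point, $E_W$ is the exceptional divisor of the
blowup of $\bP(W)$, so its coefficient in $\divi(\omega^{1/q})$ is
$$\textstyle\codim W-1+\sum_{H\supset W}(a_H-1)=b_W-1.$$
Since there are no logarithmic poles, $A$ is admissible. A divisor $E_W$ not contained
in $D$ has $b_W=1$ and contributes the factor $1$ to the integrand of $F(A)$.
Therefore $\PV\int_X\omega^{1/q}=\bL^{-n}F(A)$.

If $A$ is decomposable, it is a product of arrangements in two non-zero spaces. The
same is true if $A$ is not essential, since $A$ is then the product of $A_0$ and the
empty arrangement in $W_0\ne0$. As $b(A)=0$, Proposition \ref{propProd} gives
$F(A)=0$.

(b) The vanishing of the cohomology and Lemma \ref{lemEuler} give
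$\chi(U_A)=\chi(X\setminus D)=0$. So $A$ is decomposable by Theorem \ref{thmCrapo},
and (a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmGood}]
The hypothesis gives $\chi(U)=0$, so $A$ is decomposable. Choose $q$ with all
$a_H\in\frac1q\bZ$. Number the hyperplanes from $1$ to $d$, and for $t\in\bZ$ put
$$\bm a(t):=\bm a+t\,(1,\ldots,1,1-d).$$
These weights still satisfy $b(A)=0$, so they come from a multivalued rational
$n$-form on $\bP^n$. Let $W\in\cS(A)$. If $W$ lies in all the hyperplanes, then
$b_W=-\dim W\ne0$ for all $t$. Otherwise $b_W$ is a non-constant affine function of
$t$, since no non-empty proper subfamily of $(1,\ldots,1,1-d)$ has sum zero. So for
$t\gg0$ the canonical log resolution is good for $\bm a(t)$, and
$\PV(\bP^n,\bm a(t))=0$ by Theorem \ref{thmMain}(a).

Let $h:\widetilde X\to\bP^n$ be good for $\bm a$, and let $E_j$, $j\in J$, be the
components of the union of $h^{-1}(\cA)$ and the exceptional locus. For the weights
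$\bm a(t)$, the divisor \eqref{eqGood} is $\sum_j(\alpha_j+tn_j-1)E_j$, with
$0\ne\alpha_j\in\frac1q\bZ$ and $n_j\in\bZ$. Thus $h$ is good for $\bm a(t)$ when
$t=0$ and when $t\gg0$. For these $t$, clearing denominators in \eqref{eqPV} shows
that $\PV(\bP^n,\bm a(t))$ is a unit times $G(\bL^t)$, where
$$G(T):=\sum_{I\subset J}[E_I^\circ]\,(\bL-1)^{|I|}
\prod_{j\in J\setminus I}(\bL^{\alpha_j}T^{n_j}-1)\ \in R[T,T^{-1}].$$
Hence $G(\bL^t)=0$ for all $t\gg0$. The differences $\bL^t-\bL^{t'}$ with $t\ne t'$
are units of $R$, so the corresponding Vandermonde matrices are invertible, and $G=0$.
Taking $t=0$ gives $\PV(\bP^n,\bm a)=0$.
\end{proof}

\end{document}
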